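\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\def\cO{\mathcal{O}}
\def\bF{\mathbb{F}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bm{\mathbf{m}}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\GL{\mathrm{GL}}
\def\Res{\mathrm{Res}}
\def\Ind{\mathrm{Ind}}
\def\Inf{\mathrm{Inf}}
\def\Def{\mathrm{Def}}
\def\op{\mathrm{op}}

\title[Composition factors of the unit group of the Burnside ring]{On the composition factors of the unit group of the Burnside ring for arbitrary finite groups}
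\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unit group of the Burnside ring is a biset functor $B^\times$. Its composition factors were found by Bouc for $p$-groups and by Barsotti for a class of solvable groups close to the dihedral groups. In this paper we study them on the class of all finite groups. The minimal group of a composition factor has center of order at most $2$. We determine which groups with trivial center occur, except for groups with a direct factor in one explicit family. The criterion is a mod $2$ counterpart of Bouc's definition of a $B$-group. For solvable groups it becomes a condition on complements of minimal normal subgroups, and for groups with abelian Sylow $2$-subgroups the classification has no exceptions. We also answer a question of Barsotti on the number of subfunctors of $B^\times$.
\end{abstract}
\maketitle

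\section{Introduction}

For a finite group $G$, the units of the Burnside ring $B(G)$ form an elementary abelian $2$-group $B^\times(G)$. Work on this group includes that of Matsuda (\cite{Ma}), Yoshida (\cite{Yo}), Yal\c{c}{\i}n (\cite{Ya}) and Bouc (\cite{B2}, \cite{B3}). In \cite{B2} Bouc treated $B^\times$ as a biset functor. He showed that its composition factors on $2$-groups are the simple functors $S_{H,\bF_2}$ with $H$ trivial or dihedral of order at least $16$. Barsotti (\cite{Ba}) found the composition factors on the groups which have a normal subgroup of odd index containing an abelian subgroup of index at most $2$, and proposed the structure of $B^\times$ on all solvable groups as the long-term goal. In both papers, every nontrivial group $H$ that occurs is generalized dihedral.

Here we put no restriction on the groups. Call $H$ \emph{critical} if $S_{H,V}$ is a composition factor of $B^\times$ for some $V$. The model for a description of these groups is Bouc's theorem on the Burnside functor in characteristic zero (\cite{B0}). Its composition factors are indexed by the $B$-groups, which are the groups $H$ for which the \emph{deflation number}
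\[m_{H,N}=\frac{1}{|H|}\sum_{XN=H}|X|\,\mu(X,H)\]
vanishes for every nontrivial normal subgroup $N$. Here $\mu$ is the M\"obius function of the poset of subgroups. Theorem~\ref{necessary} gives necessary conditions for an arbitrary group to be critical. One of them is that its center has order at most $2$. Theorem~\ref{main}, our main result, is a converse for groups with trivial center. It is simplest to state in the following case.

\begin{maintheorem}
Let $H$ be a directly indecomposable finite group with trivial center. Then $H$ is critical if and only if
\begin{enumerate}
\item[(a)] $H$ is generated by its $2$-elements,
\item[(b)] $m_{H,N}$ is even in $\bZ_{(2)}$ for every minimal normal subgroup $N$ of $H$, and
\item[(c)] $H$ is not of the form $C_p\rtimes P$, with $p$ an odd prime and $P$ the Sylow $2$-subgroup of $\Aut(C_p)$.
\end{enumerate}
In this case $S_{H,\bF_2}$ is a composition factor of $B^\times$.
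\end{maintheorem}

Theorem~\ref{main} applies equally to decomposable groups. There (c) is replaced by a parity condition on certain direct factors. The only groups with trivial center that it leaves undecided have a direct factor $\bF_p^r\rtimes P$, with $r\geq2$ and $P$ a Sylow $2$-subgroup of $\GL_r(p)$. We do not classify the critical groups with center of order $2$. Nor do we determine the modules $V$ and the multiplicities in general.

As applications, Corollary~\ref{solvable} makes the criterion explicit for solvable groups. Corollary~\ref{quotients} shows that every group generated by $2$-elements is a quotient of a critical group, so the critical groups are far more numerous than the earlier results suggest. Corollary~\ref{abelian} lists all critical groups with abelian Sylow $2$-subgroups, and Corollary~\ref{cyclic} gives all composition factors, with multiplicities, when the Sylow $2$-subgroups are cyclic. Corollary~\ref{uncountable} answers Question 7.7 of \cite{Ba} in the negative.

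The idea of decomposing $B^\times(G)$ by Dress idempotents is due to Yoshida (\cite{Yo}). We combine it with Bouc's deflation formulas, and with the computation of deflation numbers from chief factors by Gasch\"utz (\cite{Ga}) and by Detomi and Lucchini (\cite{DL}). The new ingredients are a canonical unit $\Psi_H$ (Lemma~\ref{PsiLemma}) and a parity argument (Proposition~\ref{key}) showing that $\Psi_H$ cannot be recovered from its images in smaller groups.

\section{Preliminaries}

All groups are finite. Put $\cO=\bZ_{(2)}$, and call an element of $\cO$ \emph{odd} if it is invertible and \emph{even} otherwise. Let $y\in\cO B(G)$ and $X\leqslant G$. The \emph{mark} of $y$ at $X$ and the number $|X\backslash y|$ are obtained by extending linearly the number of $X$-fixed points and the number of $X$-orbits. If $G$ is a $2$-group, all marks of $y$ have the same parity, and $y$ is invertible exactly when they are odd.

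Our reference for bisets is \cite{B1}. A surjection $\pi:T\to X$ gives bisets $\Inf_\pi$ and $\Def_\pi$, which act by $\Inf_\pi[X/Z]=[T/\pi^{-1}(Z)]$ and $\Def_\pi[T/W]=[X/\pi(W)]$. By \cite{B1}, Lemma 2.3.26, every transitive $(H,H')$-biset has the form
\begin{equation}\label{transitive}
\alpha=\Ind_T^H\circ\Inf_\pi\circ\Def_{\pi'}\circ\Res^{H'}_{T'},
\end{equation}
where $T\leqslant H$, $T'\leqslant H'$, and $\pi:T\to X$ and $\pi':T'\to X$ are surjections. Put $E_H=\cO B(H,H)$. The bisets (\ref{transitive}) with $H'=H$ and $|X|<|H|$ span an ideal $I_H$ of $E_H$. This ideal is stable under $\alpha\mapsto\alpha^{\op}$, and $E_H/I_H\cong\cO\Out(H)$.

\subsection{Composition factors}
\hfill

The simple biset functors over $\bF_2$ are the functors $S_{H,V}$, where $V$ is a simple $\bF_2\Out(H)$-module. Let $F$ be a biset functor with finite dimensional values. The multiplicity of $S_{H,V}$ as a composition factor of $F$ equals the multiplicity of $V$, with $I_H$ acting as zero, in the $E_H$-module $F(H)$. Indeed, evaluation at $H$ is exact, and $S_{H,V}$ is the only simple functor with value $V$ at $H$ (see \cite{B1}, Chapter 4, and \cite{We}).

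\begin{defn}
A group $H$ is \emph{critical} if $S_{H,V}$ is a composition factor of $B^\times$ for some $V$. Equivalently, $I_H$ annihilates some composition factor of the $E_H$-module $B^\times(H)$.
\end{defn}

\subsection{The unit group as a biset functor}
\hfill

We write $B^\times(G)$ additively. If $u$ is a unit, its mark at $X$ is $(-1)^{u(X)}$ with $u(X)\in\bF_2$. We identify $u$ with this function, and with the linear form on $\cO B(G)$ sending $[G/X]$ to $u(X)$. By \cite{B2}, Proposition 7.2, the action of bisets is then given by
\[(\alpha u)(y)=u(\alpha^{\op}y).\]

\begin{theorem}[\cite{Yo}, Proposition 6.5]\label{yoshida}
A function $u$ from the conjugacy classes of subgroups of $G$ to $\bF_2$ is a unit if and only if, for every $X\leqslant G$, the map $g\mapsto u(X\langle g\rangle)-u(X)$ is a homomorphism $N_G(X)\to\bF_2$.
\end{theorem}

In particular, a unit satisfies $u(X)=u(Q)$ whenever $X$ is normal of odd prime index in $Q$.

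\begin{theorem}[Tornehave; see \cite{Ya}]\label{tornehave}
If $G$ is a $2$-group and $u\in B^\times(G)$, there is a real representation $W$ of $G$ such that $u(X)\equiv\dim W^X\pmod 2$ for all $X\leqslant G$.
\end{theorem}

\begin{lemma}[\cite{B2}, Lemma 6.8]\label{center}
If $|Z(G)|>2$, then $0$ is the only element of $B^\times(G)$ killed by all deflations to proper quotients.
\end{lemma}

\subsection{Deflation numbers}
\hfill

Let $e^G_Q\in\mathbb{Q}B(G)$ be the primitive idempotent with mark $1$ at $Q$.

\begin{prop}[\cite{B1}, Sections 5.2, 5.3 and 5.6]\label{mfacts}
Let $N\unlhd G$.
\begin{enumerate}
\item If $N\leqslant Q\leqslant G$, then $\Def^G_{G/N}e^G_Q=m_{Q,N}\,e^{G/N}_{Q/N}$.
\item If $N_0\unlhd G$ and $N_0\leqslant N$, then $m_{G,N}=m_{G,N_0}\,m_{G/N_0,N/N_0}$.
\item If $N'\unlhd G$ and $G/N\cong G/N'$, then $m_{G,N}=m_{G,N'}$.
\item If $N\leqslant\Phi(G)$, then $m_{G,N}=1$. If $N$ is an abelian minimal normal subgroup with exactly $k$ complements, then $m_{G,N}=1-k/|N|$.
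\item If $G$ is not cyclic, then $m_{G,G}=0$.
\end{enumerate}
\end{prop}

We also use $G$-equivalence of chief factors, as in \cite{DL}. Abelian chief factors are equivalent exactly when they are isomorphic $G$-modules. Equivalent nonabelian minimal normal subgroups $A$ and $B$ satisfy $AC_G(A)=BC_G(B)$. To a minimal normal subgroup $A$ one attaches the monolithic group $L=A\rtimes G/C_G(A)$ if $A$ is abelian, and $L=G/C_G(A)$ otherwise. The number $m_{G,A}$ is the value at $1$ of the Dirichlet polynomial $P_{G,A}$ of \cite{DL}.

\begin{theorem}[\cite{DL}, Theorem 17]\label{crowns}
Let $A$ be a minimal normal subgroup of $G$ with $A\not\leqslant\Phi(G)$. Let $d$ be the number of non-Frattini factors equivalent to $A$ in a chief series of $G$. Then $m_{G,A}$ depends only on $L$ and $d$. If $A$ is nonabelian, then
\[m_{G,A}=m_{L,A}-(d-1)\gamma,\]
where $\gamma$ is the index of $A$ in the group of automorphisms of $L$ acting trivially on $L/A$.
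\end{theorem}

\section{The idempotent attached to $O^2(G)$}

\begin{nota}
For a group $G$ put $J_G=O^2(G)$, the smallest normal subgroup of $2$-power index. We write $J$ when $G$ is understood. Note that $J_T=J$ if $J\leqslant T\leqslant G$, and that a surjection $G\to X$ maps $J$ onto $J_X$.

Let $B_\circ(G)$ be the $\cO$-span of the $[G/Q]$ with $J\leqslant Q$. It is a copy of $\cO B(G/J)$. Taking $J$-fixed points gives a ring homomorphism $y\mapsto y^\circ$ from $\cO B(G)$ onto $B_\circ(G)$. It deletes the terms $[G/X]$ with $J\not\leqslant X$ and preserves the marks at subgroups containing $J$. It commutes with inflation, and with induction from and restriction to subgroups containing $J$.

By Dress's theorem (\cite{Dr}; see also \cite{Yo2}), $\cO B(G)$ contains an idempotent $e_G$ with mark $1$ at the subgroups containing $J$ and mark $0$ elsewhere. Thus $e_Gy=e_Gy^\circ$ and $(e_Gy)^\circ=y^\circ$.
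\end{nota}

\begin{lemma}\label{deflation}
Let $N\unlhd G$ with $N\leqslant J$. There is a unique $\bm_{G,N}\in B_\circ(G)$ whose mark at each $Q\geqslant J$ is $m_{Q,N}$. In particular, these numbers lie in $\cO$ and have the same parity. If $\pi:G\to X$ is a surjection with $\ker\pi\cap J=N$, then
\[\big(\Def_\pi(e_Gy)\big)^\circ=\Def_\pi(\bm_{G,N}\,y^\circ)\qquad\text{for all }y\in\cO B(G).\]
If $N=1$, then $\Def_\pi$ commutes with $y\mapsto y^\circ$.
\end{lemma}

\begin{proof}
The element $e_G$ is the sum of the $e^G_Q$ over the classes of subgroups $Q\geqslant J$. By Proposition~\ref{mfacts}(1), the inflation of $(\Def^G_{G/N}e_G)^\circ$ has the required marks. If $\ker\pi=N$, the formula follows from $e_Gy=e_Gy^\circ$ and the identity $\Def_\pi(w\cdot\Inf_\pi z)=\Def_\pi(w)\,z$.

If $N=1$, then $\pi$ maps $J$ isomorphically onto $J_X$. For $W\leqslant G$, we have $\pi(W)\geqslant J_X$ if and only if $\pi(J_W)=J_X$, that is, if and only if $W\geqslant J$. This proves the last statement. The general case follows by factoring $\pi$ through $G/N$.
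\end{proof}

By Proposition~\ref{mfacts}(2), it follows that if $N_0\leqslant N\leqslant J$ are normal in $G$ and $m_{G,N}$ is odd, then $m_{G,N_0}$ is odd.

\begin{nota}\label{topunits}
Let $B^\times_\circ(G)$ be the group of units $u$ such that $u(X)=0$ whenever $J\not\leqslant X$. Such a unit satisfies $u(y)=u(y^\circ)$. Applying Theorem~\ref{tornehave} to its deflation to $G/J$, we find a real representation $W$ of $G/J$ with $u(Q)\equiv\dim W^Q$ for all $Q\geqslant J$. So $u(y)$ depends only on the virtual permutation representation defined by $y^\circ$.

The ring homomorphism $[G/X]\mapsto\Ind_X^G\circ\Res^G_X$ sends $e_G$ to an idempotent $\tilde e_G=\tilde e_G^{\,\op}$ of $E_G$, which acts on $\cO B(G)$ as multiplication by $e_G$. We have $1-\tilde e_G\in I_G$ and $\tilde e_GB^\times(G)=B^\times_\circ(G)$.
\end{nota}

\begin{lemma}\label{test}
Let $\alpha\in I_H$. Suppose that for every nonzero $u\in B^\times_\circ(H)$ there is $y\in\cO B(H)$ with $u(\alpha(e_Hy))\neq0$. Then $H$ is not critical.
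\end{lemma}

\begin{proof}
The element $\tilde e_H\alpha^{\op}\tilde e_H+(1-\tilde e_H)$ lies in $I_H$. It acts injectively on $B^\times_\circ(H)$ by hypothesis, and as the identity on $(1-\tilde e_H)B^\times(H)$. So it acts bijectively on $B^\times(H)$, and hence on each composition factor.
\end{proof}

\section{Two results on deflation numbers}

\begin{nota}
Let $J^*$ be the intersection of the normal subgroups of prime index in $J=J_G$, and put $M=M_G=J/J^*$. This is an abelian group of odd order and squarefree exponent. The group $G$ acts on it through a $2$-group, hence semisimply. Let $\delta_p=\delta_p(G)$ be the rank of the Sylow $p$-subgroup of $M$.

If $\bar N\leqslant M$ is $G$-invariant, then $C_G(M/\bar N)/C_G(M)$ embeds in $\Aut(\bar N)$, by coprime action. A surjection $\pi:G\to X$ identifies $M_X$ with $M/\bar N$, where $\bar N$ is the image of $\ker\pi\cap J$.
\end{nota}

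\begin{lemma}\label{central}
Let $N\unlhd G$ with $N\leqslant J$ and $N\cap J^*=1$. Regard $N$ as a subgroup of $M$, and let $r_p$ be the rank of its Sylow $p$-subgroup.
\begin{enumerate}
\item[(a)] If $Q\geqslant J$ contains an element which centralizes $M/N$ but not $M$, then $m_{Q,N}=0$.
\item[(b)] If $Q\geqslant J$ centralizes $M$, then $m_{Q,N}=\prod_p\prod_{i=0}^{r_p-1}(1-p^{\delta_p-2-i})$.
\item[(c)] If $U\geqslant J$ centralizes $M/N$ and $U_1=C_U(M)$, then
\[\Res^G_U\bm_{G,N}=c\,[U/U_1],\qquad\text{where }c=\frac{m_{J,N}}{[U:U_1]}\in\cO.\]
The number $c$ is odd if and only if $U/U_1$ is a Sylow $2$-subgroup of $\Aut(N)$ and $\binom{\delta_p-2}{r_p}$ is odd for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\leqslant N$ be a minimal normal subgroup of $Q$. It has a complement in $Q/J^*$, by semisimplicity and the Schur--Zassenhaus theorem, and hence has one in $Q$. The number of complements is $|Z^1(Q/A,A)|$. Since $J$ centralizes $A$ and $[Q:J]$ is prime to $|A|$, we have $H^1(Q/A,A)\cong\Hom_Q(M/A,A)$. So Proposition~\ref{mfacts}(4) gives
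\begin{equation}\label{onestep}
m_{Q,A}=1-\frac{|\Hom_Q(M/A,A)|}{|C_A(Q)|}.
\end{equation}
Part (b) follows by induction, using Proposition~\ref{mfacts}(2).

In (a), the normal subgroup $C_Q(M/N)$ of $Q$ acts nontrivially on $N$, hence on some simple quotient $N/N_0$ of $N$. This quotient is a nontrivial module and does not occur in $M/N$. By (\ref{onestep}), $m_{Q/N_0,N/N_0}=0$, and (a) follows.

The formula in (c) follows from (a) and (b) by comparing marks. Finally,
\[\prod_{i=0}^{r-1}(1-p^{n-i})=\binom{n}{r}_{\!p}\,\prod_{j=1}^r(1-p^j).\]
The last product is an odd multiple of $|\GL_r(p)|$ in $\cO$, and the Gaussian binomial coefficient is congruent to $\binom nr$ modulo $2$. This includes the case $n=-1$, $r=1$, where it equals $-p^{-1}$.
\end{proof}

\begin{defn}
For an odd prime $p$ and $r\geq1$, put $\Gamma(p,r)=\bF_p^r\rtimes P$, where $P$ is a Sylow $2$-subgroup of $\GL_r(p)$. An \emph{exceptional factor of rank $r$} of a group $H$ is a direct factor isomorphic to $\Gamma(p,r)$, for a prime $p$ such that $\binom{\delta_p(H)-2}{r}$ is odd. For $r=1$ this condition says that $\delta_p(H)$ is odd.
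\end{defn}

The second result concerns normal subgroups of $J_H$ which need not be normal in $H$.

\begin{lemma}\label{oddnormal}
Suppose that $m_{H,N}$ is even for every nontrivial $N\unlhd H$ contained in $J=J_H$.
\begin{enumerate}
\item[(a)] We have $\Phi(J)=1$, the group $Z(J)$ has odd order, and $C_H(J)=Z(J)\times C$ for a normal $2$-subgroup $C$ of $H$. If $Z(H)=1$, then $C=1$.
\item[(b)] Suppose $Z(H)=1$, and let $N_1\unlhd J$ with $m_{J,N_1}$ odd. Then every $2$-element $s\in H$ with $[J,s]\leqslant N_1$ lies in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{deflation}, $m_{J,N}$ is even for every nontrivial $N\unlhd H$ contained in $J$. Since $m_{J,\Phi(J)}=1$, we get $\Phi(J)=1$. A central involution of $J$ would now generate a direct factor, which is impossible since $J$ has no subgroup of index $2$. So $C_H(J)$ is a central extension of a $2$-group by a group of odd order, and it splits as stated. The group $H$ acts on $C$ through the $2$-group $H/J$, so $C\neq1$ implies $Z(H)\neq1$. This proves (a).

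For (b), let $A$ be any minimal normal subgroup of $J$ with $m_{J,A}$ odd. Since $\Phi(J)=1$, no chief factor of $J$ inside its socle is Frattini. Let $N$ be the product of the $H$-conjugates of $A$. Then $m_{J,N}$ is even, and we can compute it along a chief series by Proposition~\ref{mfacts}(2) and Theorem~\ref{crowns}. If the conjugates of $A$ were pairwise inequivalent, $m_{J,N}$ would be a power of $m_{J,A}$. So $A$ is equivalent to a conjugate $B\neq A$.

Suppose $A$ is abelian. It is then a $2$-group, by Proposition~\ref{mfacts}(4). The minimal normal subgroups of $J$ equivalent to $A$ are the points of a projective space in characteristic $2$, so their number is odd. The stabilizer in $H$ of this set acts on it through a $2$-group, and so fixes a member $A_0$. The conjugates of $A_0$ are pairwise inequivalent, and $m_{J,A_0}=m_{J,A}$ is odd. This contradicts the previous paragraph.

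So $A$ is nonabelian. The number $\gamma$ of Theorem~\ref{crowns} is odd, for otherwise every factor in the computation of $m_{J,N}$ would be congruent to $m_{J,A}$. Therefore $m_{J,AA'}=m_{J,A}(m_{J,A}+\gamma)$ is even for every minimal normal subgroup $A'\neq A$ equivalent to $A$.

Now let $A\leqslant N_1$ be a minimal normal subgroup of $J$. Then $m_{J,A}$ is odd, so the above applies and shows that $B\not\leqslant N_1$. Hence $N_1\leqslant C_J(B)\leqslant AC_J(A)$, and $N_1=A\times C_{N_1}(A)$. By induction, $N_1=A_1\times\cdots\times A_t$, where the $A_i$ are pairwise inequivalent nonabelian minimal normal subgroups of $J$. Each $A_i$ has odd $\gamma$, and is equivalent to a minimal normal subgroup $B_i\not\leqslant N_1$.

The element $s$ normalizes $N_1$ and $B_iN_1$, so it normalizes $B_i=C_{B_iN_1}(N_1)$. Thus it fixes the equivalence class of $A_i$, and normalizes $A_i$. It induces an automorphism of $L_i=J/C_J(A_i)$ which is trivial on $L_i/A_i$. Since $\gamma$ is odd and $s$ is a $2$-element, this automorphism is conjugation by some $a_i\in A_i$. The element $s'=s(a_1\cdots a_t)^{-1}$ centralizes $N_1$ and $J/N_1$, so $[J,s']\leqslant Z(N_1)=1$. By (a), $s'\in J$, and hence $s\in J$.
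\end{proof}

\section{Critical groups for $B^\times$}

We first find the obstructions. By the Feit--Thompson theorem (\cite{FT}), condition (a) below holds if and only if $H$ is generated by its $2$-elements.

\begin{theorem}\label{necessary}
Let $H$ be a critical group and $J=J_H$.
\begin{enumerate}
\item[(a)] $H$ has no quotient of odd prime order.
\item[(b)] $m_{H,N}$ is even for every nontrivial $N\unlhd H$ contained in $J$.
\item[(c)] $H$ has no exceptional factor of rank $1$.
\item[(d)] $|Z(H)|\leq2$, and the Sylow $2$-subgroup of $C_H(J)$ is cyclic, dihedral, semidihedral or generalized quaternion.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose $H_1\unlhd H$ has odd prime index $p$. If $Q\geqslant J$, then $Q\cap H_1$ is normal of index $p$ in $Q$ and does not contain $J$. So $u(Q)=u(Q\cap H_1)=0$ for all $u\in B^\times_\circ(H)$. Thus $B^\times_\circ(H)=0$, and Lemma~\ref{test} applies with $\alpha=0$.

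(b) Put $\alpha=\Inf^H_{H/N}\circ\Def^H_{H/N}\in I_H$. By Lemma~\ref{deflation}, $(\alpha(e_Hy))^\circ=\bm_{H,N}\,y^\circ$. If $m_{H,N}$ is odd, then $\bm_{H,N}$ is invertible in $B_\circ(H)$, and Lemma~\ref{test} applies.

(c) Suppose $H=H_0\times K$, where $K=C_p\rtimes P\cong\Gamma(p,1)$ and $\delta_p(H)$ is odd. Let $u\in B^\times_\circ(H)$ be nonzero. We claim that $u(Q)=1$ for some $Q\geqslant JK$.

Take $W$ as in Notation~\ref{topunits}, and let $\epsilon$ be the character of order $2$ of $P$. Since $P$ is central in $H/J$, we can write $W=W_0\oplus(W_1\otimes\epsilon)\oplus W_2$, where $P$ acts trivially on $W_0$ and $W_1$, and $W_2$ has an invariant complex structure. If $J\leqslant Q\leqslant H_0\times C_p$, then $u(Q)=u(Q\cap H_0)=0$, so $\dim W_0^Q+\dim W_1^Q$ is even. If the claim fails, then $\dim W_0^Q\equiv u(QP)=0$. In that case all fixed spaces in $W_0$ and $W_1$ have even dimension. The same then holds for $W_1\otimes\epsilon$, because
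\[\dim(W_1\otimes\epsilon)^Q=\dim W_1^{Q\cap\ker\epsilon}-\dim W_1^Q\qquad\text{if }Q\not\leqslant\ker\epsilon.\]
So $u=0$, a contradiction. This proves the claim.

Put $\alpha=\Inf^H_{H/K}\circ\Def^H_{H/K}$ and $n=\alpha(\bm_{H,C_p})$, which we regard as an element of $\cO B(H/JK)$. The mark of $n$ at the trivial subgroup is $|JK\backslash\bm_{H,C_p}|$, and this is odd by Lemma~\ref{central}(c). So $n$ is invertible. With $Q$ as in the claim and $y=n^{-1}[H/Q]$, Lemma~\ref{deflation} gives $(\alpha(e_Hy))^\circ=ny=[H/Q]$. Again Lemma~\ref{test} applies.

(d) The idempotent $f_1^H$ of \cite{B1}, Section 6.2, is congruent to $1$ modulo $I_H$, and its image is killed by all proper deflations. This image is nonzero since $H$ is critical, so $|Z(H)|\leq2$ by Lemma~\ref{center}.

By (b) and Lemma~\ref{oddnormal}(a), the Sylow $2$-subgroup $C$ of $C_H(J)$ is normal in $H$ and meets $J$ trivially. Suppose $C$ contains a Klein four-group $D$ which is normal in $H$. For $A\unlhd T$ write $\rho^T_A=\Inf^T_{T/A}\circ\Def^T_{T/A}$, and put
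\[\alpha=\rho^H_D+\sum_A\Ind^H_{N_H(A)}\circ\big(\rho_A^{N_H(A)}-\rho_D^{N_H(A)}\big)\circ\Res^H_{N_H(A)}\ \in I_H,\]
where $A$ runs over the $H$-classes of subgroups of order $2$ in $D$. By Lemma~\ref{deflation}, $\alpha$ commutes with $y\mapsto y^\circ$. It induces the identity on virtual real representations of $H/J$, as one sees by decomposing a representation under $D$. So $u(\alpha(e_Hy))=u(y)$ for all $u\in B^\times_\circ(H)$, contrary to Lemma~\ref{test}. Thus $C$, viewed as a normal subgroup of the $2$-group $H/J$, contains no invariant Klein four-group. By \cite{Be}, Lemma 1.4, it is of one of the stated types.
\end{proof}

\section{Composition factors of $B^\times$}

In this section $H$ is a group with no quotient of odd prime order. We put $J=J_H$, $M=M_H$ and $R=C_H(M)$, so that $J\leqslant R\unlhd H$.

\begin{lemma}\label{PsiLemma}
Define $\Psi_H(X)=1$ if $J\leqslant X$ and $XR=H$, and $\Psi_H(X)=0$ otherwise. Then $\Psi_H\in B^\times_\circ(H)$.
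\end{lemma}

\begin{proof}
We check the criterion of Theorem~\ref{yoshida} at a subgroup $X$. For $Q\geqslant J$ we have
\[\Psi_H(Q)\equiv[H:QR]=\dim\bR[H/R]^Q\pmod 2.\]
So if $J\leqslant X$, the map in the criterion is the determinant of the action of $N_H(X)$ on $\bR[H/R]^X$, written additively.

If $J\not\leqslant X$, we show that the map is zero. Suppose $g\in N_H(X)$ and $\Psi_H(Q)=1$, where $Q=X\langle g\rangle$. The cyclic group $Q/X$ is not a $2$-group, since $X$ does not contain $J=J_Q$. So $Q$ has a quotient of odd prime order $p$, and hence acts trivially on a quotient $J/J_1$ of $M$ of order $p$. The same is true of $R$, and so of $H=QR$. Then $H/J_1$ is a central extension of a $2$-group by $C_p$, and has a quotient of order $p$. This is a contradiction.
\end{proof}

We shall detect $\Psi_H$ by evaluating it on a suitable element of $\cO B(H)$. The obvious candidate $e_H[H/J]$ is of no use, because every unit vanishes on it unless $J$ is perfect. Instead we fix a subgroup $Y$ of least possible order with $J\leqslant Y$ and $YR=H$, and put
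\[x=e_H[H/Y].\]
Then $\Psi_H(x)=\Psi_H(Y)=1$.

\begin{prop}\label{key}
Suppose that $Z(H)=1$, that $m_{H,N}$ is even for every nontrivial $N\unlhd H$ contained in $J$, and that $H$ has no exceptional factor. Then $\Psi_H(\alpha x)=0$ for all $\alpha\in I_H$.
\end{prop}

\begin{proof}
Suppose $\Psi_H(\alpha x)=1$, with $\alpha$ as in (\ref{transitive}), $H'=H$ and $|X|<|H|$. We shall produce an exceptional factor. Since $\Res^H_{T'}e_H\neq0$, we have $J\leqslant T'$, and then $\Res^H_{T'}e_H=e_{T'}$. Since $\Psi_H$ is nonzero on some subgroup of $T$, we have $J\leqslant T$ and $TR=H$.

Put $K=\ker\pi$, $N=K\cap J$ and $N_1=N\cap J^*$, and regard $\bar N=N/N_1$ as a subgroup of $M$. Define $K'$, $N'$, $N_1'$ and $\bar N'$ in the same way from $\pi'$. We have $J/N\cong J_X\cong J/N'$ and $M/\bar N\cong M_X\cong M/\bar N'$. Hence
\[|N|=|N'|,\qquad\bar N\cong\bar N',\qquad|N_1|=|N_1'|.\]
Let $r_p$ be the rank of the Sylow $p$-subgroup of $\bar N$, and let $\ell$ be the order of a Sylow $2$-subgroup of $\Aut(\bar N)$. Finally, put
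\[U=\pi'^{-1}\big(\pi(R\cap T)\big),\qquad U_1=U\cap R.\]
These are normal subgroups of $T'$ containing $J$, and $U$ centralizes $M/\bar N'$.

For $J\leqslant W\leqslant T'$ write $W^\sharp=\pi^{-1}(\pi'(W))$, a subgroup of $T$ containing $J$. Since $TR=H$,
\begin{equation}\label{sharp}
W^\sharp R=H\iff\pi'(W)\,\pi(R\cap T)=X\iff WU=T'.
\end{equation}
So $\Psi_H(W^\sharp)$ is the parity of $[T':WU]$, which is the number of $U$-orbits on $T'/W$. By Lemma~\ref{deflation}, our assumption therefore says that
\begin{equation}\label{oddcount}
|U\backslash z|\ \text{ is odd, where }\ z=\bm_{T',N'}\cdot\Res^H_{T'}[H/Y].
\end{equation}
By Proposition~\ref{mfacts}(2) we have $\bm_{T',N'}=\bm_1\bm_2$, where $\bm_1=\bm_{T',N_1'}$ and $\bm_2$ is the inflation of $\bm_{T'/N_1',\,N'/N_1'}$. Lemma~\ref{central} applies to $\bm_2$. Put $z_1=\bm_1\cdot\Res^H_{T'}[H/Y]$.

\medskip
\noindent{\bf Claim (i):} \emph{The numbers $|U_1\backslash z_1|$ and $\binom{\delta_p-2}{r_p}$ are odd. Moreover, $[U:U_1]=\ell$ and $T'R=H$.}
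\medskip

By Lemma~\ref{central}(c), $\Res^{T'}_U\bm_2=c\,[U/U_1]$, so $|U\backslash z|=c\,|U_1\backslash z_1|$. Both factors lie in $\cO$, so both are odd. The same lemma now gives all the assertions but the last.

Let $h$ be the order of the image of $X$ in $\Aut(M_X)$. Both $T$ and $T'$ induce groups of order $h$, on $M/\bar N$ and $M/\bar N'$ respectively. Therefore
\[|H/R|=|TR/R|\leq h\ell=h\,[U:U_1]\leq|T'R/R|,\]
and $T'R=H$.

\medskip
\noindent{\bf Claim (ii):} \emph{Let $n$ be the number of cosets $T'g$ in $H$ such that ${}^gY\leqslant T'$ and ${}^gY\,U_1=T'$. Then $n$, $m_{J,N_1'}$ and $m_{J,N_1}$ are odd.}
\medskip

By the Mackey formula,
\[z_1=\sum_{g\in[T'\backslash H/Y]}\Ind^{T'}_{T'\cap{}^gY}\Res^{T'}_{T'\cap{}^gY}\bm_1.\]
The summand for $g$ is a combination of elements $[T'/W]$ with $J\leqslant W\leqslant T'\cap{}^gY$. Such an element has an odd number of $U_1$-orbits exactly when $WU_1=T'$. This forces $WR=T'R=H$, and so $W={}^gY$ by the choice of $Y$. In that case $T'gY=T'g$, and the coefficient of $[W/W]$ in $\Res^{T'}_W\bm_1$ is $m_{W,N_1'}\equiv m_{J,N_1'}$. Hence
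\[|U_1\backslash z_1|\equiv n\,m_{J,N_1'}\pmod 2,\]
and both factors are odd by Claim (i).

By Proposition~\ref{mfacts}(3), $m_{J,N}=m_{J,N'}$. By Lemma~\ref{central}(b), $m_{J/N_1,\bar N}=m_{J/N_1',\bar N'}$, and this number equals $c\ell\neq0$. Dividing, we get $m_{J,N_1}=m_{J,N_1'}$.

\medskip
\noindent{\bf Claim (iii):} \emph{The group $K/N$ acts faithfully on $\bar N$ and has order $\ell$. Also $|K'/N'|\leq\ell$.}
\medskip

Let $s\in K$ be a $2$-element centralizing $\bar N$. It centralizes $J/N$ as well. Since $\bar N$ has odd order, it follows that $s$ centralizes $J/N_1$. By Claim (ii) and Lemma~\ref{oddnormal}(b), $s\in K\cap J=N$. So the $2$-group $K/N$ acts faithfully on $\bar N$, and $|K/N|\leq\ell$. In the same way $|K'/N'|\leq\ell$.

By (\ref{oddcount}), some $[T'/W]$ with $WU=T'$ has nonzero coefficient in $z$. The marks of $z$ vanish at subgroups which lie in no $H$-conjugate of $Y$. By Lemma~\ref{central}(a), they also vanish at subgroups containing an element of $UR$ outside $R$. Both sets of subgroups are closed under passing to larger subgroups, so the coefficients of $z$ vanish on them too. Thus $W\leqslant{}^gY$ for some $g\in H$, and the image of $W$ in $H/R$ meets $UR/R$ trivially. The latter group has order $\ell$, while ${}^gY$ maps onto $H/R$. Hence $|W|\leq|Y|/\ell$.

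By (\ref{sharp}), $W^\sharp R=H$. Using the choice of $Y$ once more,
\[|Y|\leq|W^\sharp|=|K|\,|\pi'(W)|\leq|K|\,\frac{|W|}{|N'|}=|K/N|\,|W|\leq|K/N|\,\frac{|Y|}{\ell}.\]
So $|K/N|\geq\ell$, and the claim follows.

\medskip
\noindent{\bf Claim (iv):} \emph{We have $T=T'=H$ and $N_1=1$.}
\medskip

By Claim (iii), $K$ induces a full Sylow $2$-subgroup of $\Aut(\bar N)$. Therefore $C_T(M/\bar N)=K(R\cap T)$, and $\pi(R\cap T)=C_X(M_X)$. It follows that $U=C_{T'}(M/\bar N')$, and so $U_1=R\cap T'$. The condition ${}^gY\,U_1=T'$ in Claim (ii) is now a consequence of ${}^gY\leqslant T'$. Thus $n$ is the number of fixed points of the $2$-group $Y/J$ on $T'\backslash H$, and $n\equiv[H:T']\pmod 2$. Since $n$ is odd, $T'=H$.

Now $N_1'$ is normal in $H$ and $m_{H,N_1'}\equiv m_{J,N_1'}$ is odd. By hypothesis $N_1'=1$, and so $N_1=1$. Finally $|T|=|X||K|\geq|X||K'|=|H|$, by Claim (iii).

\medskip
We can now finish the proof. The subgroup $K$ is normal in $H$, and it is nontrivial since $|X|<|H|$. By Claims (iii) and (iv), $K=N\rtimes P$, where $P$ is a Sylow $2$-subgroup of $\Aut(N)$. So $K$ is the direct product of the groups $\Gamma(p,r_p)$ with $r_p\geq1$, and $Z(K)=1$.

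Since $[J,N]\leqslant N\cap J^*=1$, the group $H$ induces a $2$-group of automorphisms of $N$, and this group must be $P$. Hence $N_H(P)=P\,(N_H(P)\cap C_H(N))$. An element which normalizes $P$ and centralizes $N$ also centralizes $P$, because $P$ is faithful on $N$. By the Frattini argument,
\[H=KN_H(P)=KC_H(K)=K\times C_H(K).\]
By Claim (i), each $\Gamma(p,r_p)$ with $r_p\geq1$ is an exceptional factor of $H$. This is the required contradiction.
\end{proof}

If $Z(H)=1$, every minimal normal subgroup $N$ of $H$ lies in $J$. Otherwise $N$ would embed as a minimal normal subgroup of the $2$-group $H/J$, and would be central. In particular $m_{H,N}\in\cO$, so the following statement makes sense.

\begin{theorem}\label{main}
Let $H$ be a finite group with trivial center and no exceptional factor of rank at least $2$. The following are equivalent.
\begin{enumerate}
\item $S_{H,V}$ is a composition factor of $B^\times$ for some $V$.
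\item $S_{H,\bF_2}$ is a composition factor of $B^\times$.
\item $H$ is generated by its $2$-elements, $m_{H,N}$ is even for every minimal normal subgroup $N$ of $H$, and $H$ has no direct factor $\Gamma(p,1)$ with $\delta_p(H)$ odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{necessary}. Assume (3). By the remark after Lemma~\ref{deflation}, the hypotheses of Proposition~\ref{key} hold. If $\Psi_H=\alpha\Psi_H$ with $\alpha\in I_H$, then
\[1=\Psi_H(x)=\Psi_H(\alpha^{\op}x)=0.\]
So $\Psi_H\notin I_H\Psi_H$. The subgroups $J$ and $R$ are characteristic, so $\Psi_H$ is fixed by $\Aut(H)$. Thus $E_H\Psi_H/I_H\Psi_H$ is the trivial module $\bF_2$, with $I_H$ acting as zero. This gives (2).
\end{proof}

A directly indecomposable group with an exceptional factor is itself a group $\Gamma(p,r)$. Then $\delta_p=r$, and $\binom{r-2}{r}$ is odd only for $r=1$. So the theorem in the introduction is a special case of Theorem~\ref{main}.

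\begin{ques}
Does Theorem~\ref{main} remain true when exceptional factors of rank at least $2$ are allowed? Which groups with center of order $2$ are critical?
\end{ques}

Groups of the second kind do occur. For example, $D_{16}$ is critical by \cite{B2}, and $D_{24}$ is critical by \cite{Ba}.

\section{Some Applications}

\subsection{Solvable and almost simple groups}
\hfill

\begin{cor}\label{solvable}
Let $H$ be a solvable group with trivial center and no exceptional factor of rank at least $2$. Then $H$ is critical if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] $H$ is generated by its $2$-elements.
\item[(ii)] $\Phi(H)=1$.
\item[(iii)] For each minimal normal $2$-subgroup $N$, the complements of $N$ are conjugate.
\item[(iv)] $H$ has no direct factor $\Gamma(p,1)$ with $\delta_p(H)$ odd.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N$ be a minimal normal subgroup, say a $p$-group. If $N\leqslant\Phi(H)$, then $m_{H,N}=1$. Otherwise $N$ has a complement. Since $N$ is not central, it has $|N|\,h$ complements, where $h=|H^1(H/N,N)|$ is the number of their conjugacy classes. So $m_{H,N}=1-h$. As $h$ is a power of $p$, this number is even if and only if $p$ is odd or $h=1$. Now apply Theorem~\ref{main}.
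\end{proof}

\begin{example}
Let $H=N\rtimes C_2$, where $N\neq1$ is abelian of odd order and is inverted by $C_2$. Then $H$ is critical if and only if $N$ has squarefree exponent and $H$ is not $D_{2p}$ for a prime $p\equiv3\pmod4$. This recovers the corresponding case of \cite{Ba}, Theorems 6.9 and 7.9. The groups $S_4$ and $S_3\times S_3$ are critical, while $S_3$ and $S_3\times S_3\times S_3$ are not.

If $J$ is a nonabelian simple group and $J\leqslant H\leqslant\Aut(J)$ with $H/J$ a $2$-group, then $m_{H,J}\equiv m_{J,J}=0$. So $H$ is critical. In particular every nonabelian simple group is critical, and so is $S_n$ for all $n\geq4$.
\end{example}

\begin{cor}\label{quotients}
Every group $G$ generated by $2$-elements is a quotient of a critical group by an abelian normal subgroup.
\end{cor}

\begin{proof}
We may assume $G\neq1$. Choose a prime $p\equiv1\pmod{2|G|}$, let $V$ be the augmentation ideal of $\bF_pG$, and put $H=V\rtimes G$. The module $V$ is faithful and semisimple, with no trivial summand. So $Z(H)=1$ and $H$ is generated by $2$-elements. Every minimal normal subgroup lies in $V$ and has a complement, so its deflation number is even. A direct factor $\Gamma(q,r)$ would have $q=p$, which is impossible because the $2$-part of $p-1$ does not divide $|H|$. Now apply Theorem~\ref{main}.
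\end{proof}

\subsection{Groups with abelian Sylow $2$-subgroups}
\hfill

For these groups no case is left undecided.

\begin{cor}\label{abelian}
Suppose $H/O^2(H)$ is abelian, as happens when $H$ has abelian Sylow $2$-subgroups. Then $H$ is critical if and only if $Z(H)=1$ and $H$ satisfies condition (3) of Theorem~\ref{main}.
\end{cor}

\begin{proof}
For $r\geq2$ the Sylow $2$-subgroups of $\GL_r(p)$ are not abelian, so $H$ has no exceptional factor of rank $r$. It remains to show that a critical $H$ has trivial center.

Otherwise $Z(H)=\langle z\rangle$ has order $2$ and meets $J=J_H$ trivially, by Theorem~\ref{necessary} and Lemma~\ref{oddnormal}(a). Put $\rho=\Inf^H_{H/Z(H)}\circ\Def^H_{H/Z(H)}\in I_H$. A real representation of $H/J$ is a sum of one-dimensional representations and representations with an invariant complex structure. So if $zJ$ is a square in $H/J$, then $u(Q)=u(Q\langle z\rangle)$ for all $u\in B^\times_\circ(H)$ and $Q\geqslant J$. In this case Lemma~\ref{test} applies with $\alpha=\rho$.

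If $zJ$ is not a square, then $H=H_0\times\langle z\rangle$ for some $H_0\geqslant J$. The element
\[\alpha=\rho+(1-\rho)\circ\Ind_{H_0}^H\circ\Res^H_{H_0}\circ(1-\rho)\in I_H\]
commutes with $y\mapsto y^\circ$ and induces the identity on virtual representations of $H/J$. So Lemma~\ref{test} applies again.
\end{proof}

\begin{cor}\label{cyclic}
On the class of groups with cyclic Sylow $2$-subgroups, the composition factors of $B^\times$ are the functors $S_{H,\bF_2}$, where $Z(H)=1$ and $H$ satisfies conditions (i), (ii) and (iv) of Corollary~\ref{solvable}. Each has multiplicity $1$.
\end{cor}

\begin{proof}
Such a group $H$ has a normal $2$-complement $J$, so it is solvable by \cite{FT}. If $Z(H)=1$, it has no minimal normal $2$-subgroup. The list of critical groups now follows from Corollaries~\ref{solvable} and~\ref{abelian}.

The idempotent $\tilde e_H$ acts as the identity on every module annihilated by $I_H$. So it suffices to show that $\dim B^\times_\circ(H)\leq1$ for critical $H$. This is clear if $H=1$. Otherwise $J\neq1$, so $J$ has a quotient of odd prime order, and $u(J)=0$ for all $u\in B^\times_\circ(H)$. Hence deflation embeds $B^\times_\circ(H)$ in a proper subspace of $B^\times(H/J)$. The latter has dimension at most $2$, by Theorem~\ref{tornehave}.
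\end{proof}

\subsection{Uncountably many subfunctors}
\hfill

Corollary 7.4 of \cite{Ba} shows that $B^\times$ has uncountably many subfunctors on any replete subcategory containing infinitely many groups from one of certain families. Question 7.7 there asks whether this condition is necessary. Each of these families contains only finitely many $\{2,3,5\}$-groups, so the next result shows that it is not.

\begin{cor}\label{uncountable}
On the category of $\{2,3,5\}$-groups of order not divisible by $4$, the functor $B^\times$ has uncountably many subfunctors.
\end{cor}

\begin{proof}
For $n\geq1$, let $V_n$ be the field generated over $\bF_5$ by the $3^n$-th roots of unity. Since $5$ is a primitive root modulo $3^n$, the field has an automorphism of order $2$ which inverts them. Put $J_n=V_n\rtimes C_{3^n}$, and let $H_n=J_n\rtimes C_2$ be the extension by this automorphism. Then $J_n=O^2(H_n)$, and $H_n$ has no quotient of odd prime order.

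The subgroup $V_n$ is the unique minimal normal subgroup of $J_n$. It has exactly $|V_n|$ complements in each of $J_n$ and $H_n$. By Proposition~\ref{mfacts}, $\bm_{T',N'}=0$ whenever $J_n\leqslant T'\leqslant H_n$ and $N'\leqslant J_n$ is a nontrivial normal subgroup of $T'$.

Let $\alpha$ be a transitive $(H_m,H_n)$-biset, written as in (\ref{transitive}), and suppose $\Psi_{H_m}(\alpha e_{H_n})\neq0$. Then $J_m\leqslant T$ and $J_n\leqslant T'$, and Lemma~\ref{deflation} shows that $\pi'$ is injective on $J_n$. So $J_n$ is a quotient of $J_m$. The proper quotients of $J_m$ are cyclic, and therefore $m=n$.

On the other hand $\Psi_{H_n}(e_{H_n})=1$. So the subfunctor generated by the units $\Psi_{H_m}$, with $m$ in a set $I$, contains $\Psi_{H_n}$ if and only if $n\in I$. Distinct sets of positive integers thus give distinct subfunctors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J. Barsotti. On the unit group of the Burnside ring as a biset functor for some solvable groups. \emph{J. Algebra}, 508:219--255, 2018. arXiv:1710.11218.

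\bibitem{Be} Y. Berkovich. Groups of prime power order, Vol. 1. De Gruyter, Berlin, 2008.

\bibitem{B0} S. Bouc. Foncteurs d'ensembles munis d'une double action. \emph{J. Algebra}, 183:664--736, 1996.

\bibitem{B2} S. Bouc. The functor of units of Burnside rings for $p$-groups. \emph{Comment. Math. Helv.}, 82:583--615, 2007.

\bibitem{B1} S. Bouc. Biset functors for finite groups. Lecture Notes in Mathematics 1990, Springer, Berlin, 2010.

\bibitem{B3} S. Bouc. A functorial presentation of units of Burnside rings. arXiv:2008.12175, 2020.

\bibitem{DL} E. Detomi and A. Lucchini. Crowns and factorization of the probabilistic zeta function of a finite group. \emph{J. Algebra}, 265:651--668, 2003.

\bibitem{Dr} A. Dress. A characterisation of solvable groups. \emph{Math. Z.}, 110:213--217, 1969.

\bibitem{FT} W. Feit and J. G. Thompson. Solvability of groups of odd order. \emph{Pacific J. Math.}, 13:775--1029, 1963.

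\bibitem{Ga} W. Gasch\"utz. Die Eulersche Funktion endlicher aufl\"osbarer Gruppen. \emph{Illinois J. Math.}, 3:469--476, 1959.

\bibitem{Ma} T. Matsuda. On the unit groups of Burnside rings. \emph{Japan. J. Math.}, 8(1):71--93, 1982.

\bibitem{We} P. Webb. Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces. \emph{J. Pure Appl. Algebra}, 88:265--304, 1993.

\bibitem{Ya} E. Yal\c{c}{\i}n. An induction theorem for the unit groups of Burnside rings of $2$-groups. \emph{J. Algebra}, 289:105--127, 2005.

\bibitem{Yo2} T. Yoshida. Idempotents of Burnside rings and Dress induction theorem. \emph{J. Algebra}, 80:90--105, 1983.

\bibitem{Yo} T. Yoshida. On the unit groups of Burnside rings. \emph{J. Math. Soc. Japan}, 42(1):31--64, 1990.

\end{thebibliography}
\end{document}
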